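\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\BoA}{\mathbf{A}}
\newcommand{\BoC}{\mathbf{C}}
\newcommand{\BoQ}{\mathbf{Q}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\FB}{\mathfrak{B}}
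\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FV}{\mathfrak{V}}
\newcommand{\FW}{\mathfrak{W}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Exact}{\mathfrak{Exact}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmBM}{\mathrm{BM}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\cms}{/\!\!/}
\newcommand{\ptau}[1]{{}^{\mathfrak{p}}\tau^{#1}}
\newcommand{\pH}[1]{{}^{\mathfrak{p}}\CH^{#1}}
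\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\id}{id}

\title[A direct proof of the nonabelian Hodge isomorphisms for CoHAs]{A direct proof of the nonabelian Hodge isomorphisms between cohomological Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hennecart proved that the relative cohomological Hall algebras (CoHAs) of the Dolbeault, de Rham and Betti stacks of a smooth projective curve correspond to each other under the homeomorphisms of nonabelian Hodge theory. We give a short proof of this theorem which uses nothing about the structure of these algebras, and neither mixed Hodge modules nor derived geometry. A convexity argument and a choice of gauge show that the complex underlying the CoHA of $\lambda$-connections is constant along each preferred section. This compares the Dolbeault and de Rham sides. The de Rham and Betti sides are compared by periods and residues. The constancy holds in any dimension, so the Dolbeault and de Rham stacks of any smooth projective variety have the same Borel--Moore homology and the same cohomology ring.
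\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nonabelian Hodge theory and stacks}

Let $X$ be a connected smooth complex projective variety. For $\sharp=\Dol,\dR,\Betti$, let $\FM^{\sharp}=\bigsqcup_{r\geq 0}\FM_r^{\sharp}$ be respectively the stack of semistable Higgs bundles with vanishing rational Chern classes, of flat connections, and of local systems on $X$. Here $r$ is the rank. Let $\JH^{\sharp}\colon\FM^{\sharp}\rightarrow\CM^{\sharp}$ be the morphism to the good moduli space. Harmonic metrics and the Riemann--Hilbert correspondence give homeomorphisms
\[
 \CM^{\Dol}\xleftarrow{\ \Psi\ }\CM^{\dR}\xrightarrow{\ \Phi\ }\CM^{\Betti}.
\]
The map $\Phi$ comes from an isomorphism of analytic stacks. The natural lift of $\Psi$ to framed objects, on the other hand, is discontinuous \cite[pp.~38--39]{Sim94b}. So there is no evident map with which to compare the Dolbeault stack with the other two.

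When $X=C$ is a curve, the Borel--Moore homologies of $\FM^{\Dol}$ and $\FM^{\Betti}$ are nevertheless isomorphic. This is due to Davison in genus at most one \cite{Dav23}, and to Davison, Hennecart and Schlegel Mejia in general \cite{DHS22}. Hennecart \cite{Hen23} added the de Rham side and proved that the cohomological Hall algebra (CoHA) products agree as well, which settled a conjecture of Sala and Schiffmann \cite[Conjecture 1.5]{SS20}. Our aim is to give a simpler proof of his theorem.

\subsection{Main results}

\subsubsection{Comparison of the CoHAs}
For a curve, the relative CoHA is the complex $\SA^{\sharp}=\JH^{\sharp}_*\BD\BoQ^{\vir}_{\FM^{\sharp}}$ with its Hall product. We recall this product, the BPS algebra $\BPS^{\sharp}_{\Alg}$ and the BPS Lie algebra $\BPS^{\sharp}_{\Lie}$ in \S\ref{subsection:definitions}.

\begin{theorem}[{\cite[Theorem 1.8]{Hen23}}; Theorems \ref{theorem:dRBetti}, \ref{theorem:dRDol} and \ref{theorem:BPS} below]
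\label{theorem:main}
Let $C$ be a smooth projective curve of any genus. There are canonical isomorphisms of algebra objects
\[
 \Phi_*\SA^{\dR}\cong\SA^{\Betti},\qquad \Psi_*\SA^{\dR}\cong\SA^{\Dol}
\]
in $\CD^+_{\rmc}(\CM^{\Betti})$ and $\CD^+_{\rmc}(\CM^{\Dol})$. In $\Perv(\CM^{\Betti})$ and $\Perv(\CM^{\Dol})$, there are canonical isomorphisms of algebra objects
\[
 \Phi_*\BPS_{\Alg}^{\dR}\cong\BPS_{\Alg}^{\Betti},\qquad \Psi_*\BPS_{\Alg}^{\dR}\cong\BPS_{\Alg}^{\Dol},
\]
and of Lie algebra objects
\[
 \Phi_*\BPS_{\Lie}^{\dR}\cong\BPS_{\Lie}^{\Betti},\qquad \Psi_*\BPS_{\Lie}^{\dR}\cong\BPS_{\Lie}^{\Dol}.
\]
\end{theorem}

Passing to hypercohomology identifies the three absolute CoHAs, BPS algebras and BPS Lie algebras. The proof also shows that the first two isomorphisms commute with the first Chern class of the determinant line bundle, which is \cite[Theorem 1.11]{Hen23}.

\subsubsection{The Hodge moduli stack}
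Let $\JH^{\Hod}\colon\FM^{\Hod}\rightarrow\CM^{\Hod}$ be the stack of semistable $\lambda$-connections with its good moduli space. Both lie over $\BoA^1$, with Dolbeault fibre over $0$ and de Rham fibre over $1$. Each harmonic bundle gives a section of $\CM^{\Hod}\rightarrow\BoA^1$, called a \emph{preferred section}. The main step is the following statement, in which no Hall algebra appears.

\begin{theorem}[=Theorem \ref{theorem:constancy}]
\label{theorem:constancyintro}
For any $X$, the cohomology sheaves of $\JH^{\Hod}_*\BD\BoQ_{\FM^{\Hod}}$ and of $\JH^{\Hod}_*\BoQ_{\FM^{\Hod}}$ are constant along every preferred section.
\end{theorem}

There are two reasons for this. First, the stalks of a direct image by $\JH^{\Hod}$ only depend on the restriction of the complex to the closed points of the stack (Lemma \ref{lemma:stalk}). These are the polystable objects, where harmonic metrics exist. Second, let $D'$ and $D''$ be the operators of a harmonic bundle. The $\lambda$-connections near its preferred section are the solutions of
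\[
 D''\alpha+\lambda D'\alpha+\alpha\wedge\alpha=0.
\]
In the gauge $D'\alpha=0$, this equation does not involve $\lambda$ (Proposition \ref{proposition:product}).

\subsubsection{Varieties of any dimension}
As a by-product, we obtain a positive answer to both parts of \cite[Question 1.1]{Hen23}.

\begin{corollary}[=Corollary \ref{corollary:anydimension}]
\label{corollary:anydimensionintro}
For any $X$ and any $r$, there are canonical isomorphisms
\[
 \HO^{\rmBM}_*(\FM_r^{\dR})\cong\HO^{\rmBM}_*(\FM_r^{\Dol}),\qquad \HO^*(\FM_r^{\dR})\cong\HO^*(\FM_r^{\Dol}).
\]
The second one respects cup products.
\end{corollary}

\subsection{Relation to earlier work}

\subsubsection{Hennecart's proof}
The only proof of Theorem \ref{theorem:main} known to us is the original one. We keep two of its ideas: the Hall product extends to $\FM^{\Hod}$, and a morphism between complexes that are constant over $\BoA^1$ is determined by one fibre.

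What changes is the proof of constancy. In \cite{Hen23}, it comes from a PBW theorem over $\BoA^1$, which expresses the whole complex in terms of intersection complexes. That theorem rests on the local description of $2$-Calabi--Yau categories by preprojective algebras, on purity, and on the freeness and PBW theorems of \cite{DHS22}. These are extended to connections, and then put in a family by means of weights and relative perverse $t$-structures. Lemma \ref{lemma:stalk} and Proposition \ref{proposition:product} replace all of this. On the Betti side, \cite{Hen23} uses the derived Riemann--Hilbert correspondence for stacks of extensions \cite{PS23}. We use the explicit chain map \eqref{equation:periods} instead.

From nonabelian Hodge theory we take the construction of the moduli spaces, the principle of two types, and the topological trivialization of the \emph{coarse} space $\CM^{\Hod}$ by preferred sections. The last one is also an input of \cite[\S6.1.3]{Hen23}. They are stated in \S\S\ref{subsection:moduli}--\ref{subsection:harmonic}.

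\subsubsection{Origin of the ingredients}
Proposition \ref{proposition:product} is a version for framed objects of Simpson's isosingularity principle along preferred sections \cite[\S9]{Sim97}. The use of $\ker D'$ goes back to the formality arguments of \cite{GM88} and \cite[\S10]{Sim94b}. We include a direct proof. Lemma \ref{lemma:stalk} is a sheaf-theoretic form of the retraction theorem of Neeman and Schwarz \cite{Nee85,Sch89}, proved with orbit-convex sets in the manner of \cite{Hei91}. For constructible complexes it is closely related to Kinjo's base change theorem for good moduli spaces \cite{Kin24}. Constancy of cohomology in families of \emph{smooth} stacks with proper good moduli spaces is studied in \cite{dCFI23,Kin24}. For curves, the comparison of cohomology in Corollary \ref{corollary:anydimensionintro} was obtained with gradient flows by Daskalopoulos, Wentworth and Wilkin in rank two \cite{DWW10}; see also \cite{Wen14}. The virtual pullbacks of Appendix \ref{section:virtual} are those of \cite{KV19,DHS22}.

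\subsection{Conventions and notations}
\begin{itemize}
 \item Sheaves have rational coefficients and are taken in the analytic topology. All functors are derived.
 \item $\CD^+(Y)$ is the bounded below derived category of all sheaves, and $\CD^+_{\rmc}(Y)$ is the full subcategory of algebraically constructible complexes. For a quotient stack $Y/G$, we view $\CD^+(Y/G)$ as the equivariant derived category \cite{BL94}.
 \item We write $\omega_Y=\BD\BoQ_Y$ for the dualizing complex of a space or stack $Y$.
 \item We fix a base point $x\in X$. When $X$ is a curve, we call it $C$ and denote its genus by $g$.
\end{itemize}

\section{Sheaves and perverse sheaves}

\subsection{Horizontal complexes}
\label{subsection:horizontal}
Let $M$ be a locally compact space. Let $\rho\colon M\times\BoC\rightarrow M$ be the projection and $\imath_{\lambda}\colon M\rightarrow M\times\BoC$ the inclusion of the fibre over $\lambda$. We call $\SF\in\CD^+(M\times\BoC)$ \emph{horizontal} if its cohomology sheaves are locally constant on each line $\{\xi\}\times\BoC$. By homotopy invariance \cite[Proposition 2.7.8]{KS90}, the functor
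\[
 \rho^!=\rho^*[2]\colon\CD^+(M)\rightarrow\CD^+(M\times\BoC)
\]
is fully faithful, and its essential image consists of the horizontal complexes. We have $\imath_{\lambda}^!\rho^!=\id$. Hence there is a unique isomorphism
\[
 t_{\SF}\colon\imath_1^!\SF\xrightarrow{\ \sim\ }\imath_0^!\SF
\]
which is natural in the horizontal complex $\SF$ and is the identity of $\SB$ when $\SF=\rho^!\SB$.

\subsection{Direct image to a good quotient}

\begin{lemma}
\label{lemma:stalk}
Let a reductive group $G$ act on a finite type scheme $Y$ with good quotient $\pi\colon Y\rightarrow Y\cms G$, and let $\JH\colon Y/G\rightarrow Y\cms G$ be the induced map. Let $\xi\in Y\cms G$ and let $O$ be the closed orbit over $\xi$. For any $\SF\in\CD^+(Y/G)$, the restriction map
\[
 \CH^*(\JH_*\SF)_{\xi}\rightarrow\HO^*_G(O,\SF)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The question is local on $Y\cms G$, so we may assume that $Y$ is closed in a representation of $G$. Choose a maximal compact subgroup $K$ and a $K$-invariant Hermitian norm. Let $Y_{\min}$ be the set of vectors of $Y$ which have minimal norm in their orbit. The Kempf--Ness theorem says that the orbits meeting $Y_{\min}$ are the closed ones, and that $Y_{\min}/K\rightarrow Y\cms G$ is a homeomorphism \cite{KN79,Nee85,Sch89}. So the function
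\[
 \mu(\xi')\coloneqq\min\{|v| : v\in\pi^{-1}(\xi')\}
\]
is continuous on $Y\cms G$, and over $\xi$ the minimum is attained exactly on the compact set $O_{\min}=O\cap Y_{\min}$.

For an open neighbourhood $U$ of $\xi$ and $\varepsilon>0$, consider the $K$-stable open set
\[
 N=N(U,\varepsilon)\coloneqq\{v\in\pi^{-1}(U) : |v|<\mu(\pi(v))+\varepsilon\}.
\]
The space $G\times_KN$ is the open subset $\{(hK,v) : h^{-1}v\in N\}$ of $G/K\times\pi^{-1}(U)$. Thus the action map $a\colon G\times_KN\rightarrow\pi^{-1}(U)$ is a topological submersion. Its fibre over $v$ is a sublevel set of the function $hK\mapsto|h^{-1}v|^2$. This fibre is nonempty, because the closure of $Gv$ contains the closed orbit over $\pi(v)$. Along a geodesic of $G/K$, the function has the form $t\mapsto\sum_jc_je^{b_jt}$ with $c_j\geq0$ and $b_j$ real, so it is convex. The fibres of $a$ are therefore convex, hence contractible. It follows that $\SF\rightarrow a_*a^*\SF$ is an isomorphism over $\pi^{-1}(U)$ \cite[Proposition 3.3.9]{KS90}, and so restriction gives
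\begin{equation}
\label{equation:GtoK}
 \HO^*_G(\pi^{-1}(U),\SF)\cong\HO^*_G(G\times_KN,a^*\SF)=\HO^*_K(N,\SF).
\end{equation}

For $U$ relatively compact, the sets $N(U,\varepsilon)$ have compact closures, and these closures intersect in $O_{\min}$. So they form a fundamental system of neighbourhoods of $O_{\min}$. In each degree, $K$-equivariant cohomology is computed with a compact approximation of $\mathrm{E}K$. The colimit of \eqref{equation:GtoK} is therefore an isomorphism $\CH^*(\JH_*\SF)_{\xi}\cong\HO^*_K(O_{\min},\SF)$. The same statement for $Y=O$ reads $\HO^*_G(O,\SF)\cong\HO^*_K(O_{\min},\SF)$. Both maps are restrictions, and the lemma follows.
\end{proof}

\subsection{Perverse truncations and homeomorphisms}
The next lemma is needed only for the BPS algebras, because $\Phi$ and $\Psi$ are not algebraic.

\begin{lemma}
\label{lemma:perverse}
Let $f\colon Y\rightarrow Z$ be a homeomorphism between complex algebraic varieties. Let $\SF\in\CD^+_{\rmc}(Y)$ be such that $f_*\SF\in\CD^+_{\rmc}(Z)$. For each $k$, there is a unique isomorphism $f_*\ptau{\leq k}\SF\cong\ptau{\leq k}f_*\SF$ compatible with the maps to $f_*\SF$.
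\end{lemma}
\begin{proof}
Take $k=0$, and regard $Y$ and $Z$ as two algebraic structures on one space. We claim that $\Hom(P,Q)=0$ when $P$ is in perverse degrees $\leq0$ for one structure and $Q$ is in perverse degrees $\geq1$ for either structure. Granting this, the map from each truncation to $\SF$ lifts uniquely to the other truncation, and the two lifts are mutually inverse.

To prove the claim, note that $P$ is bounded, so we may truncate $Q$ and assume it is bounded too. Then $\Hom(P,Q)$ is dual to $\HO^0_{\rmc}(Y,P\otimes\BD Q)$. The sheaf $\CH^{-i}(P)\otimes\CH^{-j}(\BD Q)$ is supported on a closed subvariety of dimension $\leq i$ for the structure of $P$, and on one of dimension $\leq j-1$ for the structure of $Q$. Its compactly supported cohomology thus vanishes in degrees $>2\min(i,j-1)$, and in particular in degree $i+j$. The hypercohomology spectral sequence gives the claim.
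\end{proof}

\section{The Hodge moduli stack}
In this section, $X$ has any dimension.

\subsection{Moduli stacks and moduli spaces}
\label{subsection:moduli}
A $\lambda$-connection on a vector bundle $\CE$ is a linear map $\nabla\colon\CE\rightarrow\CE\otimes\Omega_X^1$ such that $\nabla(fe)=f\nabla e+\lambda\, e\otimes df$ and $\nabla^2=0$. We only consider those which are semistable and have vanishing rational Chern classes. Such objects of rank $r$, framed at $x$ and with variable $\lambda$, are represented by a quasi-projective scheme $R_r^{\Hod}\rightarrow\BoA^1$. The action of $\GL_r$ on framings has a good quotient $\CM_r^{\Hod}$, and its closed orbits are those of the polystable objects \cite[Theorem 4.10]{Sim94a}, \cite[Proposition 4.1]{Sim97}. We have $\FM_r^{\Hod}=R_r^{\Hod}/\GL_r$. We write $\JH^{\lambda}\colon\FM^{\lambda}\rightarrow\CM^{\lambda}$ for the fibre of $\JH^{\Hod}$ over $\lambda$, so that $\JH^0=\JH^{\Dol}$ and $\JH^1=\JH^{\dR}$.

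Taking flat sections is an exact equivalence from connections to local systems, also in analytic families \cite[Th\'eor\`eme I.2.23]{Del70}. It gives a $\GL_r$-equivariant analytic isomorphism from $R_r^{\dR}$ to $R_r^{\Betti}=\Hom(\pi_1(X,x),\GL_r)$ \cite[Theorem 7.1]{Sim94b}, which induces $\Phi$.

\subsection{Harmonic bundles and preferred sections}
\label{subsection:harmonic}
A harmonic bundle is a smooth Hermitian bundle $E$ with operators $D''=\bar\partial+\theta$ and $D'=\partial+\theta^*$ satisfying
\[
 (D')^2=(D'')^2=D'D''+D''D'=0.
\]
Here $\partial+\bar\partial$ is a unitary connection and $\theta$ is a $(1,0)$-form with values in $\End E$. Put
\[
 D_{\lambda}\coloneqq D''+\lambda D'.
\]
Since $D_{\lambda}^2=0$, the $(0,1)$-part of $D_{\lambda}$ is a holomorphic structure on $E$, and the $(1,0)$-part is a $\lambda$-connection on the resulting bundle. We call this object $E_{\lambda}$. We use the classical correspondence in the following form.

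\begin{theorem}[{Corlette, Donaldson, Hitchin, Simpson; \cite[\S7]{Sim94b}, \cite[\S4]{Sim97}}]
\label{theorem:classical}
For a harmonic bundle $E$ of rank $r$, the objects $E_{\lambda}$ are polystable. Together with a basis of $E_x$, they define a holomorphic section $\sigma\colon\BoC\rightarrow R_r^{\Hod}$. Every point of $\CM^{\Dol}$ has the form $[E_0]$, and $([E_0],\lambda)\mapsto[E_{\lambda}]$ is a well-defined homeomorphism $\CM^{\Dol}\times\BoC\rightarrow\CM^{\Hod}$.
\end{theorem}

From now on we identify $\CM^{\Hod}$ with $\CM^{\Dol}\times\BoC$, and use the notation of \S\ref{subsection:horizontal} with $M=\CM^{\Dol}$. The lines $\{\xi\}\times\BoC$ are the preferred sections, and the fibre $\CM^{\dR}$ is identified with $\CM^{\Dol}$ by $\Psi$. The identification respects direct sums, since $(E\oplus F)_{\lambda}=E_{\lambda}\oplus F_{\lambda}$.

Fix $E$ and a basis of $E_x$. Let $A^k$ be the space of smooth $k$-forms with values in the harmonic bundle $\End E$. The K\"ahler identities give the \emph{principle of two types} in $A^{\bullet}$ \cite[Lemma 2.1]{Sim92}:
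\begin{equation}
\label{equation:twotypes}
 \ker D'\cap\ker D''\cap(\operatorname{im}D'+\operatorname{im}D'')=\operatorname{im}D'D''.
\end{equation}
Let $\Fl\coloneqq\ker(D'D''\colon A^0\rightarrow A^2)$. For $u\in\Fl$, the forms $D'u$ and $D''u$ lie in the left-hand side of \eqref{equation:twotypes}, so they vanish for degree reasons. Conversely, $D_{\lambda}u=0$ implies $u\in\Fl$, because $D'D_{\lambda}=D'D''$. Therefore
\[
 \End(E_{\lambda})=\Fl\quad\text{for every }\lambda.
\]
Elements of $\Fl$ are flat for the connection $D_1$, so evaluation at $x$ embeds $\Fl$ in $\mathfrak{gl}_r$. In particular, all the points $\sigma(\lambda)$ have the same stabilizer $L=\Fl^{\times}\subset\GL_r$.

\subsection{Local structure along a preferred section}

\begin{proposition}
\label{proposition:product}
Let $\lambda_0\in\BoC$, and let $Z$ be the fibre of $R_r^{\Hod}$ over $\lambda_0$. There is an isomorphism of analytic germs over $\BoC$
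\[
 \bigl(Z\times\BoC,(\sigma(\lambda_0),\lambda_0)\bigr)\cong\bigl(R_r^{\Hod},\sigma(\lambda_0)\bigr)
\]
which takes the constant section $\lambda\mapsto(\sigma(\lambda_0),\lambda)$ to $\sigma$.
\end{proposition}
\begin{proof}
\emph{Step 1: choice of gauge.} Let $(B,\Fm)$ be a local Artin $\BoC$-algebra with residue field $\BoC$. A deformation of $E_{\lambda_0}$ over $B$ is trivial as a smooth bundle. Its holomorphic structure and its $\lambda$-connection add up to an operator $D_{\lambda}+\alpha$ of square zero, and its framing is a matrix $1+\beta$. So the $B$-points of $R_r^{\Hod}$ centred at $\sigma(\lambda_0)$ are the triples
\[
 \lambda\in\lambda_0+\Fm,\qquad\alpha\in A^1\otimes\Fm,\qquad\beta\in\mathfrak{gl}_r\otimes\Fm
\]
such that
\begin{equation}
\label{equation:MC}
 D''\alpha+\lambda D'\alpha+\alpha\wedge\alpha=0,
\end{equation}
modulo the gauge group $1+A^0\otimes\Fm$. An element $\gamma$ of this group replaces the operator by $\gamma^{-1}(D_{\lambda}+\alpha)\gamma$ and the framing by $(1+\beta)\gamma(x)$.

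Choose a linear complement $\Ft$ of $\Fl$ in $\mathfrak{gl}_r$. Call a triple \emph{normalized} if $D'\alpha=0$ and $\beta\in\Ft\otimes\Fm$. We claim that each triple is normalized by exactly one gauge transformation.

We argue by induction on the length of $B$, the case $B=\BoC$ being trivial. Let $I\subset\Fm$ be a nonzero ideal with $\Fm I=0$. By the existence over $B/I$, we may assume that the triple is normalized modulo $I$. By the uniqueness over $B/I$, a normalizing transformation must then be $1+u$ with $u\in A^0\otimes I$. Such an element changes $(\alpha,\beta)$ into $(\alpha+D_{\lambda_0}u,\beta+u(x))$. So we have to solve
\begin{equation}
\label{equation:gauge}
 D'D''u=-D'\alpha,\qquad\beta+u(x)\in\Ft\otimes\Fm.
\end{equation}
The form $D'\alpha$ lies in $D'A^1\otimes I$. It is $D''$-closed: this is automatic on a curve, and in general \eqref{equation:MC} and $\Fm I=0$ give
\[
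 D''D'\alpha=D'(\alpha\wedge\alpha)=D'\alpha\wedge\alpha-\alpha\wedge D'\alpha=0.
\]
By \eqref{equation:twotypes}, the first condition in \eqref{equation:gauge} has a solution $u\in A^0\otimes I$, unique up to $\Fl\otimes I$. The $\Fl$-component of $\beta$ lies in $\Fl\otimes I$, so exactly one of these solutions satisfies the second condition. This proves the claim.

The formal completion of $R_r^{\Hod}$ at $\sigma(\lambda_0)$ therefore represents the functor of normalized triples. For these, \eqref{equation:MC} reads $D''\alpha+\alpha\wedge\alpha=0$, and so the conditions on $(\alpha,\beta)$ do not involve $\lambda$. The functor is thus the product of its fibre over $\lambda_0$ with the formal disc in $\lambda$. The section $\sigma$ is given by $\alpha=0$ and $\beta=0$. This proves the proposition for formal completions.

\emph{Step 2: convergence.} Present the germ of $R_r^{\Hod}$ as $\{f(z,\lambda)=0\}\subset\BoC^n\times\BoC$, where $f$ is a vector of convergent power series. After a translation depending on $\lambda$, we may assume that $\sigma(\lambda)=(0,\lambda)$. The formal isomorphism of Step 1 preserves $\lambda$ and the locus $z=0$. So it has the form $(z,\lambda)\mapsto(Pz,\lambda)$, with
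\[
 f(Pz,\lambda)=Q\,f(z,\lambda_0)
\]
for some matrices $P,Q$ of formal power series in $z$ and $\lambda-\lambda_0$. This is a system of analytic equations in $P$ and $Q$. By Artin's theorem, a formal solution of such a system agrees to any given order with a convergent solution \cite[Theorem 1.2]{Art68}. We take a convergent solution with the same constant term.

We obtain a map of germs $Z\times\BoC\rightarrow R_r^{\Hod}$ over $\BoC$ which respects the sections and has the same differential as the formal isomorphism. It is therefore a closed immersion. On completed local rings, it is a surjection between isomorphic Noetherian rings, hence is bijective. So it is an isomorphism of germs.
\end{proof}

\subsection{Constancy along preferred sections}

\begin{theorem}
\label{theorem:constancy}
The complexes $\JH^{\Hod}_*\omega_{\FM_r^{\Hod}}$ and $\JH^{\Hod}_*\BoQ_{\FM_r^{\Hod}}$ are horizontal.
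\end{theorem}
\begin{proof}
Let $\SF$ be $\omega_{\FM_r^{\Hod}}$ or $\BoQ_{\FM_r^{\Hod}}$. A harmonic bundle, with $\sigma$ and $L$ as in \S\ref{subsection:harmonic}, gives a commutative square
\[
\begin{tikzcd}
 \BoC\times\rmB L\arrow[r,"\sigma"]\arrow[d,"\pr"']&\FM_r^{\Hod}\arrow[d,"\JH^{\Hod}"]\\
 \BoC\arrow[r,"\bar\sigma"]&\CM_r^{\Hod}
\end{tikzcd}
\]
in which $\bar\sigma$ is its preferred section.

The pullback of $\SF$ to $\BoC$ has locally constant cohomology sheaves. This is clear for the constant sheaf. For the dualizing complex it follows from Proposition \ref{proposition:product}, since $\SF$ pulls back to a shift of $\omega_{R_r^{\Hod}}$ and $\omega_{Z\times\BoC}=\omega_Z\boxtimes\BoQ_{\BoC}[2]$. By the Leray spectral sequence over $\rmB L$, the restriction
\[
 \HO^*(U\times\rmB L,\sigma^*\SF)\rightarrow\HO^*(\{\lambda\}\times\rmB L,\sigma^*\SF)
\]
is then an isomorphism for every convex open set $U\subset\BoC$ and every $\lambda\in U$. Hence $\pr_*\sigma^*\SF$ has constant cohomology sheaves, with stalk $\HO^*(\{\lambda\}\times\rmB L,\sigma^*\SF)$ at $\lambda$.

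The orbit of $\sigma(\lambda)$ is closed and has stabilizer $L$. By Lemma \ref{lemma:stalk}, the natural map $\bar\sigma^*\JH^{\Hod}_*\SF\rightarrow\pr_*\sigma^*\SF$ is therefore an isomorphism on all stalks. The theorem follows.
\end{proof}

\begin{corollary}
\label{corollary:anydimension}
There is a canonical isomorphism $\Psi_*\JH^{\dR}_*\omega_{\FM_r^{\dR}}\cong\JH^{\Dol}_*\omega_{\FM_r^{\Dol}}$, and hence $\HO^{\rmBM}_*(\FM_r^{\dR})\cong\HO^{\rmBM}_*(\FM_r^{\Dol})$. For every $\lambda$, the restriction $\HO^*(\FM_r^{\Hod})\rightarrow\HO^*(\FM_r^{\lambda})$ is a ring isomorphism.
\end{corollary}
\begin{proof}
By base change, $\imath_{\lambda}^!\JH^{\Hod}_*\omega_{\FM_r^{\Hod}}=\JH^{\lambda}_*\omega_{\FM_r^{\lambda}}$. The first isomorphism is then the map $t$ of \S\ref{subsection:horizontal}. Next, $\imath_{\lambda}^*\JH^{\Hod}_*\BoQ\rightarrow\JH^{\lambda}_*\BoQ$ is an isomorphism, since Lemma \ref{lemma:stalk} computes the stalks of both sides on the same closed orbits. Finally, a horizontal complex and its $*$-restriction to a fibre have the same hypercohomology.
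\end{proof}

\section{Cohomological Hall algebras}
From now on, $X=C$ is a curve.

\subsection{CoHAs and BPS algebras}
\label{subsection:definitions}
We recall the definitions of \cite{DHS22,Hen23}. Let $\sharp\in\{\Dol,\dR,\Betti\}$. Direct sum is a finite morphism $\oplus\colon\CM^{\sharp}\times\CM^{\sharp}\rightarrow\CM^{\sharp}$. It gives the symmetric monoidal product $\SF\boxdot\SF'\coloneqq\oplus_*(\SF\boxtimes\SF')$, which is perverse $t$-exact. As $\Phi$ and $\Psi$ respect direct sums, $\Phi_*$ and $\Psi_*$ are symmetric monoidal. The rank $r$ component of $\SA^{\sharp}$ is
\begin{equation}
\label{equation:A}
 \SA_r^{\sharp}\coloneqq\JH^{\sharp}_*\BD\BoQ^{\vir}_{\FM_r^{\sharp}}=\JH^{\sharp}_*\omega_{\FM_r^{\sharp}}[2(1-g)r^2].
\end{equation}

Let $\Exact_{r,s}^{\sharp}$ be the stack of exact sequences $0\rightarrow\CE\rightarrow\CG\rightarrow\CF\rightarrow0$ with $\CE$ of rank $r$ and $\CF$ of rank $s$. We have a commutative diagram
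\begin{equation}
\label{equation:Hall}
\begin{tikzcd}
 \FM_r^{\sharp}\times\FM_s^{\sharp}\arrow[d,"\JH^{\sharp}\times\JH^{\sharp}"']&\Exact_{r,s}^{\sharp}\arrow[l,"q"']\arrow[r,"p"]&\FM_{r+s}^{\sharp}\arrow[d,"\JH^{\sharp}"]\\
 \CM_r^{\sharp}\times\CM_s^{\sharp}\arrow[rr,"\oplus"]&&\CM_{r+s}^{\sharp}
\end{tikzcd}
\end{equation}
in which $q$ remembers $(\CE,\CF)$, and $p$ remembers $\CG$ and is proper. One represents $\RHom(\CF,\CE)[1]$ by a complex of vector bundles $\CC^{\sharp}$ in degrees $-1,0,1$. Its virtual rank is $d=2(g-1)rs$, and $\Exact^{\sharp}_{r,s}=T(\CC^{\sharp})$ in the notation of Appendix \ref{section:virtual}. Virtual pullback and proper pushforward are morphisms
\begin{equation}
\label{equation:pullpush}
 v_{\CC^{\sharp}}\colon\omega_{\FM_r^{\sharp}\times\FM_s^{\sharp}}[2d]\rightarrow q_*\omega_{\Exact^{\sharp}_{r,s}},\qquad p_*\omega_{\Exact^{\sharp}_{r,s}}\rightarrow\omega_{\FM^{\sharp}_{r+s}}.
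\end{equation}
The product $m^{\sharp}\colon\SA_r^{\sharp}\boxdot\SA_s^{\sharp}\rightarrow\SA_{r+s}^{\sharp}$ is obtained by pushing both to $\CM^{\sharp}_{r+s}$, and composing them with the K\"unneth isomorphism. It does not depend on the representative $\CC^{\sharp}$ (Remark \ref{remark:independence}). The unit is the rank zero component. One may twist $m^{\sharp}$ by a sign depending only on $(r,s)$, which affects none of our arguments.

The BPS algebra is $\BPS^{\sharp}_{\Alg}\coloneqq\pH{0}(\SA^{\sharp})$ with the induced product. The BPS Lie algebra $\BPS^{\sharp}_{\Lie}$ is defined as follows.
\begin{itemize}
 \item For $g\geq2$, it is the free Lie algebra for $\boxdot$ on $\bigoplus_{r\geq1}\IC(\CM_r^{\sharp})$.
 \item For $g=1$, it is $\bigoplus_{r\geq1}(\Delta_r)_*\IC(\CM_1^{\sharp})$ with the zero bracket, where $\Delta_r(\xi)=\xi^{\oplus r}$.
 \item For $g=0$, it is the constant sheaf on the point $\CM_1^{\sharp}$, with the zero bracket.
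\end{itemize}

\subsection{The RHom complex for \texorpdfstring{$\lambda$}{lambda}-connections}
\label{subsection:RHomHodge}
Let $\CE,\CF$ be the universal objects over $\FM_r^{\Hod}\times_{\BoA^1}\FM_s^{\Hod}$. The bundle $H\coloneqq\mathcal{H}om(\CF,\CE)$ carries a $\lambda$-connection, and $\RHom(\CF,\CE)$ is the hypercohomology along $C$ of $\nabla\colon H\rightarrow H'$, where $H'\coloneqq H\otimes\Omega^1_C$.

Fix a point $y\neq x$ of $C$. As the base is of finite type, we can choose $n\geq0$ such that $H(ny)$ and $H'((n+1)y)$ have no $\HO^1$ on any fibre. Resolve $H$ by $H(ny)\rightarrow H(ny)/H$, and $H'$ in the same way. Writing $\Gamma$ for direct image along $C$, we see that $\RHom(\CF,\CE)[1]$ is represented by
\[
 \CC^{\Hod}\coloneqq\Bigl(\Gamma\bigl(H(ny)\bigr)\xrightarrow{\ a\ }\Gamma\bigl(H(ny)/H\bigr)\oplus\Gamma\bigl(H'((n+1)y)\bigr)\xrightarrow{\ b\ }\Gamma\bigl(H'((n+1)y)/H'\bigr)\Bigr),
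\]
\[
 a(h)=(\bar h,\nabla h),\qquad b(\bar f,\eta)=\bar\eta-\nabla\bar f.
\]
A bar denotes the polar part at $y$. The three terms are vector bundles, and their formation commutes with base change. By Riemann--Roch, the virtual rank is $\chi(H')-\chi(H)=2(g-1)rs$. We take for $\CC^{\Dol}$ and $\CC^{\dR}$ the restrictions of $\CC^{\Hod}$ to $\lambda=0$ and $\lambda=1$.

The identification of $T(\CC^{\Hod})$ with the stack $\Exact^{\Hod}_{r,s}$ of extensions is explicit. Over an affine base, an extension $\CG$ has an $\CO$-linear splitting $j\colon\CF\rightarrow\CG(ny)$ with a pole at $y$, because $\HO^1(H(ny))=0$. These splittings form a torsor under $\Gamma(H(ny))$. Let $\bar f$ be the polar part of $j$, and let $\eta=\nabla j-j\nabla$. Then $b(\bar f,\eta)=0$, and replacing $j$ by $j+h$ adds $a(h)$. Conversely, a pair $(\bar f,\eta)\in\ker b$ gives the bundle $\CE\oplus\CF$ on $C\smallsetminus\{y\}$ with the operator
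\begin{equation}
\label{equation:extension}
 \begin{pmatrix}\nabla&\eta\\0&\nabla\end{pmatrix}.
\end{equation}
Choose a local lift $f$ of $\bar f$, and declare $(e,e')$ regular at $y$ when $e+fe'$ and $e'$ are regular. In these coordinates the upper right entry becomes $\eta-\nabla f$, which has no pole. The two constructions are mutually inverse.

\subsection{The RHom complex for local systems}
\label{subsection:RHomBetti}
Choose a cell decomposition of $C$ with one vertex $x$, smooth loops $\gamma_1,\dots,\gamma_{2g}$, and one $2$-cell containing $y$ in its interior. For local systems $\CE,\CF$, the complex $\RHom(\CF,\CE)$ is computed by the cellular cochains with coefficients in $H=\mathcal{H}om(\CF,\CE)$. Such a cochain assigns to each cell a flat section of $H$ over that cell. This gives
\[
 \CC^{\Betti}\coloneqq\bigl(H_x\rightarrow H_x^{\oplus2g}\rightarrow H_x\bigr),
\]
of virtual rank $2(g-1)rs$. A $1$-cocycle $c$ corresponds to the extension, split at $x$, whose parallel transport along $\gamma_i$ is
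\begin{equation}
\label{equation:transport}
 \begin{pmatrix}1&-c(\gamma_i)\\0&1\end{pmatrix}
\end{equation}
in flat frames of $\CE$ and $\CF$ along $\gamma_i$. Changing the splitting adds a coboundary. This is the identification $T(\CC^{\Betti})=\Exact^{\Betti}_{r,s}$. The choice of sign in \eqref{equation:transport} does not affect the product, by Lemma \ref{lemma:virtual}(2) applied to $-\id$.

\subsection{The product for the Hodge moduli stack}
Define $\SA^{\Hod}$ by \eqref{equation:A}. Let $\iota$ be the inclusion of $\CM^{\Hod}\times_{\BoA^1}\CM^{\Hod}$ in $\CM^{\Hod}\times\CM^{\Hod}$. Following \cite{Hen23}, put $\SF\boxdot_{\BoA^1}\SF'\coloneqq\oplus_*\iota^!(\SF\boxtimes\SF')$. By base change, $\imath_0^!\SA^{\Hod}=\SA^{\Dol}$ and $\imath_0^!(\SA^{\Hod}\boxdot_{\BoA^1}\SA^{\Hod})=\SA^{\Dol}\boxdot\SA^{\Dol}$. The same holds over $1$, with $\Psi_*\SA^{\dR}$ in place of $\SA^{\Dol}$.

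\begin{proposition}
\label{proposition:family}
There is a morphism $m^{\Hod}\colon\SA^{\Hod}\boxdot_{\BoA^1}\SA^{\Hod}\rightarrow\SA^{\Hod}$ such that $\imath_0^!m^{\Hod}=m^{\Dol}$ and $\imath_1^!m^{\Hod}=\Psi_*m^{\dR}$.
\end{proposition}
\begin{proof}
Consider \eqref{equation:Hall} for $\sharp=\Hod$, with products taken over $\BoA^1$. We first check that $p$ is proper. In the relative Quot scheme of rank $s$ and degree $0$ quotients of the universal bundle $\CG$, the condition that $\nabla$ preserves the kernel is closed. A quotient satisfying it has no torsion. Otherwise the saturation of the kernel would be an invariant subbundle of positive degree. The kernel and the quotient have degree $0$, so they inherit semistability from $\CG$. This closed subscheme is therefore $\Exact^{\Hod}_{r,s}$, and $p$ is proper.

With the complex $\CC^{\Hod}$, we thus have both morphisms \eqref{equation:pullpush} over $\BoA^1$. By the K\"unneth formula and base change, $\iota^!(\SA_r^{\Hod}\boxtimes\SA_s^{\Hod})$ is the direct image of
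\[
 \omega_{\FM_r^{\Hod}\times_{\BoA^1}\FM_s^{\Hod}}[2(1-g)(r^2+s^2)].
\]
So we may define $m^{\Hod}$ exactly as in \S\ref{subsection:definitions}. The $!$-restrictions of the two morphisms \eqref{equation:pullpush} to a fibre are the corresponding morphisms for that fibre. For the first one this is Lemma \ref{lemma:virtual}(1), and for the second it is the functoriality of proper pushforward.
\end{proof}

We will not need to know that $m^{\Hod}$ is associative.

\section{Nonabelian Hodge isomorphisms}
Let $\delta$ denote the first Chern class of the determinant line bundle, that is, of the line bundle on $R_r^{\sharp}/\GL_r$ given by the character $\det$. It acts on $\SA^{\sharp}$ by cap product.

\subsection{de Rham and Betti}

\begin{theorem}
\label{theorem:dRBetti}
The Riemann--Hilbert correspondence induces an isomorphism of algebra objects $\Phi_*\SA^{\dR}\cong\SA^{\Betti}$, which commutes with $\delta$.
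\end{theorem}
\begin{proof}
By \S\ref{subsection:moduli}, the correspondence identifies the analytifications of the diagrams \eqref{equation:Hall} for $\sharp=\dR$ and $\sharp=\Betti$. It therefore identifies the complexes $\SA^{\sharp}$, the units, the actions of $\delta$, and the pushforwards along $p$. Only the virtual pullbacks remain to be compared. By Lemma \ref{lemma:virtual}(2), it suffices to find a holomorphic quasi-isomorphism $\per\colon\CC^{\dR}\rightarrow\CC^{\Betti}$ such that $T(\per)$ is the Riemann--Hilbert map on extensions.

In degrees $-1$, $0$ and $1$ respectively, put
\begin{equation}
\label{equation:periods}
 \per(h)=h(x),\qquad\per(\bar f,\eta)=\Bigl(\int_{\gamma_i}\eta\Bigr)_{1\leq i\leq2g},\qquad\per(\bar\eta)=2\pi\sqrt{-1}\,\Res_y\bar\eta.
\end{equation}
The integrals and the residue are computed in flat frames of $H$ over the cells. These maps do not depend on the frames. They are holomorphic in $(\CE,\CF)$, because solutions of linear differential equations depend holomorphically on parameters. They commute with the first differential by the fundamental theorem of calculus. They commute with the second by the residue theorem on the $2$-cell, since $\Res_y\nabla\bar f=0$.

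A section $(e,e')$ is flat for \eqref{equation:extension} when $\nabla e'=0$ and $\nabla e=-\eta e'$. So the parallel transport of \eqref{equation:extension} along $\gamma_i$ is \eqref{equation:transport} with $c(\gamma_i)=\int_{\gamma_i}\eta$. Moreover, changing the splitting $j$ by $h$ changes the splitting at $x$ by $h(x)$. Thus $T(\per)$ is the Riemann--Hilbert map.

It remains to see that $\per$ is a quasi-isomorphism, which can be checked at each point $(\CE,\CF)$. There $T(\per)$ is an equivalence between the two groupoids of extensions, so $\per$ is bijective on $\HO^{-1}$ and $\HO^0$. It is surjective on $\HO^1$ because the residue map is surjective. The two complexes have the same virtual rank, so it is bijective on $\HO^1$ as well.
\end{proof}

\subsection{de Rham and Dolbeault}
By Theorem \ref{theorem:constancy}, each $\SA_r^{\Hod}$ is horizontal. So \S\ref{subsection:horizontal} gives a canonical isomorphism of complexes
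\[
 t\coloneqq t_{\SA^{\Hod}}\colon\Psi_*\SA^{\dR}\xrightarrow{\ \sim\ }\SA^{\Dol}.
\]

\begin{theorem}
\label{theorem:dRDol}
The map $t$ is an isomorphism of algebra objects, and it commutes with $\delta$.
\end{theorem}
\begin{proof}
Write $\SA^{\Hod}=\rho^!\SB$. This identifies both $\Psi_*\SA^{\dR}$ and $\SA^{\Dol}$ with $\SB$, and $t$ with the identity. We have $\CM^{\Hod}\times_{\BoA^1}\CM^{\Hod}=\CM^{\Dol}\times\CM^{\Dol}\times\BoC$. In these terms the direct sum map is $\oplus\times\id_{\BoC}$, and $(\rho\times\rho)\circ\iota$ is the projection $\rho_2$ onto the first two factors. By base change,
\[
 \SA^{\Hod}\boxdot_{\BoA^1}\SA^{\Hod}=(\oplus\times\id_{\BoC})_*\rho_2^!(\SB\boxtimes\SB)=\rho^!(\SB\boxdot\SB),
\]
and $\imath_{\lambda}^!$ takes this identification to the identity of $\SB\boxdot\SB$. Since $\rho^!$ is fully faithful, $m^{\Hod}=\rho^!m$ for a unique morphism $m\colon\SB\boxdot\SB\rightarrow\SB$. Proposition \ref{proposition:family} now gives
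\[
 \Psi_*m^{\dR}=\imath_1^!\rho^!m=m=\imath_0^!\rho^!m=m^{\Dol}.
\]
The units correspond because $\SA_0^{\Hod}=\omega_{\BoA^1}=\rho^!\BoQ$. Finally, any class in $\HO^k(\FM^{\Hod})$, for instance $\delta$, gives a morphism $\SA^{\Hod}\rightarrow\SA^{\Hod}[k]$. By naturality, $t$ intertwines the actions of the restrictions of this class to the two fibres.
\end{proof}

\begin{remark}
By naturality again, every trivialization $\SA^{\Hod}\cong\SA^{\Dol}\boxtimes\BoQ_{\BoA^1}[2]$ induces the same map $t$ between the fibres over $1$ and $0$. So $t$ is the isomorphism of \cite{Hen23}. Note also that the associativity of $m^{\dR}$ now follows from that of $m^{\Dol}$.
\end{remark}

\subsection{BPS algebras and BPS Lie algebras}
The following completes the proof of Theorem \ref{theorem:main}.

\begin{theorem}
\label{theorem:BPS}
Let $(f,\sharp)$ be $(\Phi,\Betti)$ or $(\Psi,\Dol)$. There is a canonical isomorphism of algebra objects $f_*\BPS^{\dR}_{\Alg}\cong\BPS^{\sharp}_{\Alg}$, and a canonical isomorphism of Lie algebra objects $f_*\BPS^{\dR}_{\Lie}\cong\BPS^{\sharp}_{\Lie}$.
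\end{theorem}
\begin{proof}
By Lemma \ref{lemma:perverse}, the algebra isomorphism $f_*\SA^{\dR}\cong\SA^{\sharp}$ identifies the truncations $\ptau{\leq0}$ and $\ptau{\leq-1}$ on the two sides, and hence the objects $\pH{0}$. As $\boxdot$ is $t$-exact, there are unique products for which the maps $\SA^{\sharp}\leftarrow\ptau{\leq0}\SA^{\sharp}\rightarrow\pH{0}(\SA^{\sharp})$ are multiplicative. So the induced products correspond.

For $g\geq2$, the varieties $\CM_r^{\dR}$ and $\CM_r^{\sharp}$ are irreducible \cite[\S11]{Sim94b}. The intersection complex is a topological invariant \cite[\S4]{GM83}. So there is a unique isomorphism $f_*\IC(\CM_r^{\dR})\cong\IC(\CM_r^{\sharp})$ which is the identity of the shifted constant sheaf where both spaces are smooth. The symmetric monoidal equivalence $f_*$ commutes with the formation of free Lie algebras, which gives the second isomorphism. For $g\leq1$, it suffices to note that $\CM_1^{\sharp}$ is smooth and that $f$ commutes with the maps $\Delta_r$.
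\end{proof}

\begin{remark}
For $g\geq2$, the BPS Lie algebra is embedded in the BPS algebra by means of morphisms $\IC(\CM_r^{\sharp})\rightarrow\BPS^{\sharp}_{\Alg}$ \cite{DHS22,Hen23}. Over the stable locus these are given by the fundamental class of the stack, and this determines them because $\IC(\CM_r^{\sharp})$ is simple. Our isomorphisms respect these embeddings. This is clear for $\Phi$. For $\Psi$, the stable locus of $\FM_r^{\Hod}$ is smooth over $\BoA^1$ by Proposition \ref{proposition:product}. Its fundamental class restricts to those of the fibres, and $t$ is natural.
\end{remark}

\appendix

\section{Virtual pullbacks}
\label{section:virtual}
We recall the virtual pullback of \cite{KV19,DHS22}. We check the two properties used above, because the period map is holomorphic but not algebraic.

Let $\FB$ be the analytification of a finite type quotient stack. Let $\CC=(V^{-1}\rightarrow V^0\xrightarrow{b}V^1)$ be a complex of holomorphic vector bundles on $\FB$, of ranks $n_{-1},n_0,n_1$. Its virtual rank is $d=n_0-n_{-1}-n_1$. The stack $\FV\coloneqq V^0/V^{-1}$ is smooth over $\FB$ of relative dimension $n_0-n_{-1}$. Let $i\colon T(\CC)\rightarrow\FV$ be the zero locus of $b\colon\FV\rightarrow V^1$, and let $q\colon T(\CC)\rightarrow\FB$ be the projection. The pullback by $b$ of the Thom class of $V^1$ is a class of degree $2n_1$ with support in $T(\CC)$. Cap product with it gives a morphism
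\[
 q^*\omega_{\FB}[2d]=i^*\omega_{\FV}[-2n_1]\rightarrow i^!\omega_{\FV}=\omega_{T(\CC)}.
\]
Its adjoint $v_{\CC}\colon\omega_{\FB}[2d]\rightarrow q_*\omega_{T(\CC)}$ is the \emph{virtual pullback}.

\begin{lemma}
\label{lemma:virtual}
\begin{enumerate}
 \item If $\jmath\colon\FB'\rightarrow\FB$ is a closed immersion, then $\jmath^!v_{\CC}=v_{\jmath^*\CC}$.
 \item A quasi-isomorphism $\varphi\colon\CC\rightarrow\CC'=(W^{-1}\rightarrow W^0\rightarrow W^1)$ induces an equivalence $T(\varphi)\colon T(\CC)\rightarrow T(\CC')$, which identifies $v_{\CC}$ with $v_{\CC'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By adjunction, this says that $v$ commutes with pushforward along $\jmath$ and along its base change to $T(\CC)$. This holds for the smooth pullback to $\FV$, and it holds for the cap product by the projection formula.

(2) Assume first that $\varphi$ is surjective in each degree. Its kernel is an exact sequence of vector bundles $0\rightarrow N^{-1}\rightarrow N^0\rightarrow N^1\rightarrow0$. So $V^0\rightarrow W^0\times_{W^1}V^1$ is surjective with kernel $N^{-1}$. Putting $\FW\coloneqq W^0/W^{-1}$, we get $\FV=\FW\times_{W^1}V^1$. Both squares of the diagram
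\[
\begin{tikzcd}
 T(\CC)\arrow[r]\arrow[d]&\FV\arrow[r]\arrow[d]&\FW\arrow[d]\\
 \FB\arrow[r,"0"]&V^1\arrow[r,"\varphi"]&W^1
\end{tikzcd}
\]
are therefore Cartesian, and so $T(\CC)=T(\CC')$. Integration along the fibres of the affine bundle $V^1\rightarrow W^1$ sends the Thom class of $V^1$ to that of $W^1$. In bivariant terms \cite{FM81}, the orientation classes of the two lower arrows multiply to that of the zero section of $W^1$. This identity pulls back to the upper row. There it says that smooth pullback from $\FW$ to $\FV$, followed by cap product with the Thom class of $V^1$, is cap product with the Thom class of $W^1$. Composing with the smooth pullback from $\FB$ to $\FW$ gives $v_{\CC}=v_{\CC'}$.

In general, let $\CK$ be the direct sum of the acyclic complexes $\id\colon W^k\rightarrow W^k$, placed in degrees $k$ and $k+1$, for $k=-1,0$. There is a chain map $\kappa\colon\CK\rightarrow\CC'$ which is the identity on each $W^k$ placed in degree $k$. The projection $\pr\colon\CC\oplus\CK\rightarrow\CC$ and the map $(\varphi,\kappa)\colon\CC\oplus\CK\rightarrow\CC'$ are surjective quasi-isomorphisms; in degree $1$, we use that $\varphi$ is surjective on $\HO^1$. The inclusion of $\CC$ is a section of $\pr$, so $T(\varphi)=T(\varphi,\kappa)\circ T(\pr)^{-1}$. The first case applies to both factors.
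\end{proof}

\begin{remark}
\label{remark:independence}
The bases in \S\ref{subsection:definitions} are quotients of quasi-projective schemes by linearized actions. Every coherent sheaf on them is thus a quotient of a vector bundle. So any two algebraic three-term representatives of a perfect complex receive quasi-isomorphisms from a third one. By Lemma \ref{lemma:virtual}(2), they define the same virtual pullback. In particular, the complexes of \S\S\ref{subsection:RHomHodge}--\ref{subsection:RHomBetti} give the same products as the resolutions chosen in \cite{DHS22,Hen23}.
\end{remark}

\begin{thebibliography}{DWW10}

\bibitem[Art68]{Art68} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem[BL94]{BL94} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Dav23]{Dav23} B.~Davison, \emph{Nonabelian Hodge theory for stacks and a stacky P=W conjecture}, Adv. Math. 415 (2023); arXiv:2112.10830.

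\bibitem[dCFI23]{dCFI23} M.~A.~de Cataldo, A.~Fernandez Herrero and A.~Ib\'a\~nez N\'u\~nez, \emph{Relative \'etale slices and cohomology of moduli spaces}, arXiv:2307.00350.

\bibitem[Del70]{Del70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DHS22]{DHS22} B.~Davison, L.~Hennecart and S.~Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.

\bibitem[DWW10]{DWW10} G.~Daskalopoulos, R.~Wentworth and G.~Wilkin, \emph{Cohomology of $\mathrm{SL}(2,\BoC)$ character varieties of surface groups and the action of the Torelli group}, Asian J. Math. 14 (2010); arXiv:0808.0131.

\bibitem[FM81]{FM81} W.~Fulton and R.~MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 31 (1981), no.~243.

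\bibitem[GM83]{GM83} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.

\bibitem[GM88]{GM88} W.~Goldman and J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[Hei91]{Hei91} P.~Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. 289 (1991), 631--662.

\bibitem[Hen23]{Hen23} L.~Hennecart, \emph{Nonabelian Hodge isomorphisms for stacks and cohomological Hall algebras}, arXiv:2307.09920.

\bibitem[Kin24]{Kin24} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem[KN79]{KN79} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

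\bibitem[KV19]{KV19} M.~Kapranov and E.~Vasserot, \emph{The cohomological Hall algebra of a surface and factorization cohomology}, arXiv:1901.07641.

\bibitem[Nee85]{Nee85} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.

\bibitem[PS23]{PS23} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. 25 (2023), 1113--1205.

\bibitem[Sch89]{Sch89} G.~Schwarz, \emph{The topology of algebraic quotients}, in Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem[Sim94a]{Sim94a} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994), 47--129.

\bibitem[Sim94b]{Sim94b} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994), 5--79.

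\bibitem[Sim97]{Sim97} C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, in Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 217--281; arXiv:alg-geom/9604005.

\bibitem[SS20]{SS20} F.~Sala and O.~Schiffmann, \emph{Cohomological Hall algebra of Higgs sheaves on a curve}, Algebr. Geom. 7 (2020), 346--376.

\bibitem[Wen14]{Wen14} R.~Wentworth, \emph{Higgs bundles and local systems on Riemann surfaces}, arXiv:1402.4203.

\end{thebibliography}

\end{document}
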